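\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\V{\mathcal{V}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[Optimal sine inequalities for every phase]{Optimal sine inequalities for every phase and every arithmetic progression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every phase $\alpha$ and every finite arithmetic progression $A$ of positive integers, we find the largest value of $\sum_{k\in A}a_k$ subject to $\sum_{k\in A}a_k\cos(kx-\alpha)\leq 1$. Esser, Tao, Totaro, and Wang treated $\alpha=\pi/2$ and $A=\{1,\ldots,m\}$. We deduce sharp equidistribution bounds, and extend the solution to arbitrary convex constraints.
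\end{abstract}

\maketitle

For a finite set $A$ of positive integers and a real number $\alpha$, let $C(A,\alpha)$ be the maximum of $\sum_{k\in A}a_k$ over all inequalities
$$\sum_{k\in A}a_k\cos(kx-\alpha)\leq 1\qquad(x\in\R)$$
with real coefficients. Esser, Tao, Totaro, and Wang \cite[Theorem 2.1]{ETTW} found the optimal sine inequality with frequencies $1,\ldots,m$. In this notation, they showed that
$$C(\{1,\ldots,m\},\tfrac{\pi}{2})=c_m:=\frac{2}{m+1}\sum_{1\leq j\leq m;\ j\text{ odd}}\cot\frac{\pi j}{2m+2}\sim\frac2\pi\log m.$$

Here we compute $C(A,\alpha)$ for every phase $\alpha$ and every arithmetic progression $A$ (Theorem \ref{main}). Outside trivial cases the optimal inequality is unique, and we give it explicitly. For $A=\{1,\ldots,m\}$ and $0<\alpha\leq\pi$, the answer reduces to
\begin{equation}\label{intro}
C(A,\alpha)=\frac{1-\Pi_m(\alpha)}{\cos\alpha},\qquad
\Pi_m(\alpha):=\prod_{0\leq j\leq (m-1)/2}\frac{\sin^2\frac{\pi j+\alpha}{m+1}}{\sin^2\frac{\pi j+\pi/2}{m+1}}
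\end{equation}
(Theorem \ref{consecutive}), where the value at $\alpha=\pi/2$ is the limit $c_m$. The sine is thus a critical case. The optimum stays bounded for $\alpha<\pi/2$, and it grows like $m^{2\alpha/\pi-1}$ for $\alpha>\pi/2$.

When the optimal coefficients are nonnegative, we obtain a sharp equidistribution statement: every probability measure $\mu$ on $\R$ has $\E_\mu\cos(kx-\alpha)\leq 1/C(A,\alpha)$ for some $k\in A$. We prove this for the sine on every progression (Theorem \ref{sine}), and for all $\alpha\in[\pi/2,\pi]$ on $\{1,\ldots,m\}$. For $0<\alpha<\pi/2$ the optimal coefficients can be negative. In that range we find only the order of the equidistribution bound on $\{1,\ldots,m\}$, not its exact value (Remark \ref{short}).

Finally, one can allow complex coefficients and impose any family of such inequalities at once. The optimum is then the infimum of an explicit family of sums, and a finite minimum if there are finitely many constraints (Theorem \ref{convex}).

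Several special cases have a history. The constant $c_m$ occurs in Szeg\H{o}'s bound for conjugate trigonometric polynomials \cite{Szego}, and in Mathias's work on Schur multipliers \cite{Mathias}. The value $C(\{1,\ldots,m\},\pi)=m$ is due to Fej\'er \cite{Fejer}. For $\alpha=\pi$ and a block of consecutive integers, our problem amounts to the discrete Fej\'er problem solved by Ivanov, Gorbachev, and Rudomazina \cite{IGR}. It also amounts to finding the Lov\'asz number of a power of a cycle, which Bachoc, P\^echer, and Thi\'ery \cite{BPT} did by rounding equally spaced points to a grid. For $\alpha=\pi/2$, our first lemma leads to the classical problem of bounding a polynomial by its values on a grid; see \cite{EZ,Dubinin}. For $A=\{1,\ldots,m\}$, Theorem \ref{convex} concerns the maximal ranges of C\'ordova and Ruscheweyh \cite{CR}, who described the extremal polynomials through their critical points and points of contact.

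The proof has two steps. Interpolation with the Fej\'er kernel, as in \cite{ETTW}, reduces the problem to constraints at finitely many points. We then solve the finite problem by sliding a configuration of nodes along the line and integrating the polynomial that vanishes on it. The description of such configurations by a monotone function is borrowed from Aubry--Mather theory \cite{AL}.

\section{Shifted sines with frequencies in a progression}

Throughout, let
$$A=\{n,n+q,\ldots,m\},\qquad m=n+qD,\qquad N=n+m=2n+qD.$$
A single frequency gives $C(A,\alpha)=1$, and rescaling $x$ removes a common factor. So we assume that $D\geq1$ and $\gcd(n,q)=1$. Note that $A$ is preserved by $k\mapsto N-k$.

For $k\in A$, put
$$e_k(u):=\exp\biggl(\frac{\pi i(2k-N)u}{qN}\biggr).$$
Let $\V$ be the real vector space of functions $T=\sum_{k\in A}b_ke_k$ with $b_{N-k}=\overline{b_k}$. Since $(2k-N)/q$ runs through $-D,-D+2,\ldots,D$, these are the real forms of degree $D$ in $\cos(\pi u/N)$ and $\sin(\pi u/N)$. An element of $\V$ can therefore be prescribed uniquely at any $D+1$ points that are distinct modulo $N$.

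A \emph{rounding rule} is a nondecreasing right-continuous function $R\colon\R\to\R$ with $R(t+2)=R(t)+2$ and $R(0^-)<0\leq R(0)$. Here $R(t^-)$ denotes the limit from the left. A rounding rule determines the numbers
\begin{equation}\label{nodes}
v_j:=R(2nj/D)\quad(0\leq j<D),\qquad v_D:=R((2n)^-),\qquad u_j:=qj+v_j.
\end{equation}
The \emph{nodes} $u_j$ satisfy $0\leq u_0<\cdots<u_D<N$. Lagrange interpolation gives
\begin{equation}\label{lagrange}
T(0)=\sum_{j=0}^D(-1)^jw_jT(u_j),\qquad
w_j:=\prod_{r\neq j}\frac{\sin(\pi u_r/N)}{|\sin(\pi(u_r-u_j)/N)|}\geq0,
\end{equation}
for every $T\in\V$.

For $0<\gamma\leq1$, let $R_\gamma$ be the rule equal to $\gamma$ on $[0,1)$ and to $2-\gamma$ on $[1,2)$. It rounds $t$ to a nearest point of $\pm\gamma+2\Z$.

\begin{theorem}\label{main}
Let $\gamma$ be the distance from $q\alpha/\pi$ to the nearest even integer, and suppose that $\gamma>0$. Define $u_j$ and $w_j$ using $R_\gamma$, and put $C:=\sum_{j=0}^Dw_j$. Let $T=\sum b_ke_k$ be the element of $\V$ with $T(u_j)=(-1)^j$ for $0\leq j\leq D$.
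\begin{itemize}
\item[(i)] The numbers $a_k:=2(1-k/N)b_k$ are real, their sum is $C$, and
\begin{equation}\label{ineq}
\sum_{k\in A}a_k\cos(kx-\alpha)\leq1\qquad(x\in\R).
\end{equation}
More generally, any vectors $z_0,\ldots,z_{N-1}$ in a complex Hilbert space satisfy
\begin{equation}\label{vector}
2\sum_{s-r\in A}b_{s-r}\Re\bigl(e^{-i\alpha}\langle z_s,z_r\rangle\bigr)\leq\sum_r\|z_r\|^2.
\end{equation}
\item[(ii)] There is a probability measure $\mu_{A,\alpha}$, with mass $w_j/C$ at an explicit point $x_j$ for each $j$, under which $\cos(kx-\alpha)$ has mean $1/C$ for every $k\in A$. We have $C(A,\alpha)=C$, and \eqref{ineq} is the only optimal inequality.
\end{itemize}
\end{theorem}

The excluded case $\gamma=0$ is trivial. Some multiple $x$ of $2\pi/q$ then has $\cos(kx-\alpha)=1$ for all $k\in A$, so that $C(A,\alpha)=1$.

As an example, the sine problem for $A=\{2,3,4,5\}$ has $N=7$, nodes $\frac12,\frac52,\frac92,\frac{13}2$, and $C=1.242\ldots$. The cosine problem for $A=\{2,3\}$ and $\alpha=\pi$ has nodes $1,4$ and $C=\sqrt5-1$.

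We start with the reduction to finitely many constraints. For $P(x)=\sum_{k\in A}c_ke^{ikx}$ with complex coefficients, put $T_P:=\Re\sum_k c_ke_k$. Then $T_P\in\V$ and $T_P(0)=\Re P(0)$.

\begin{lemma}\label{reduction}
Let $\alpha\in\R$, $h>0$, and $v=q\alpha/\pi$. Consider the following condition on $T\in\V$:
\begin{equation}\label{grid}
(-1)^jT(qj+v+2d)\leq h\qquad\text{for all }j,d\in\Z.
\end{equation}
\begin{itemize}
\item[(i)] If $\Re(e^{-i\alpha}P)\leq h$ on $\R$, then $T_P$ satisfies \eqref{grid}.
\item[(ii)] If $T=\sum b_ke_k$ satisfies \eqref{grid}, then
\begin{equation}\label{vector2}
2\Re\sum_{s-r\in A}e^{-i\alpha}b_{s-r}\langle z_s,z_r\rangle\leq h\sum_r\|z_r\|^2
\end{equation}
for all vectors $z_0,\ldots,z_{N-1}$. The polynomial $P(x)=\sum 2(1-k/N)b_ke^{ikx}$ has $T_P=T$ and $\Re(e^{-i\alpha}P)\leq h$ on $\R$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $y_j=2(\alpha+\pi j)/N$. The definition of $e_k$ gives
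\begin{equation}\label{key}
e^{i(ky_j-\alpha)}=(-1)^je_k(qj+v).
\end{equation}

(i) Evaluating $P$ at $y_j$ gives \eqref{grid} for $d=0$. Since $P(x+2\pi/q)=e^{2\pi in/q}P(x)$ and $\gcd(n,q)=1$, the hypothesis also holds with $\alpha+2\pi d/q$ in place of $\alpha$. This gives \eqref{grid} for all $d$.

(ii) By \eqref{key}, the numbers $B_j:=\sum_kb_ke^{i(ky_j-\alpha)}$ equal $(-1)^jT(qj+v)$. So they are real and at most $h$. By orthogonality,
$$\frac1N\sum_{j=0}^{N-1}B_j\biggl\|\sum_re^{-iry_j}z_r\biggr\|^2\leq h\sum_r\|z_r\|^2.$$
For $0\leq k<N$, the average of $B_je^{-iky_j}$ over $j$ is $e^{-i\alpha}b_k$ if $k\in A$, and zero otherwise. Replacing $k$ by $-k$ conjugates this average. Expanding the square therefore gives \eqref{vector2}.

The scalars $z_r=e^{irx}$ turn \eqref{vector2} into $\Re(e^{-i\alpha}P(x))\leq h$. The coefficient of $e_k$ in $T_P$ is $(1-k/N)b_k+(k/N)\overline{b_{N-k}}=b_k$.
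\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The main point is that $T$ satisfies \eqref{grid} with $h=1$. This comes from Lemma \ref{slide} below, applied to $R_\gamma$, which is odd away from the integers. The lemma supplies an even $H\in\V$ and a positive, even, $2$-periodic function $M$. This function is constant on $\pm\gamma+2\Z$, a set that contains $q\alpha/\pi$ and all values of $R_\gamma$. Hence $H/M(\gamma)$ satisfies \eqref{grid} with $h=1$ and equals $(-1)^j$ at $u_j$. It must then be $T$. For later use, we record that the lemma gives, for every $j\in\Z$,
\begin{equation}\label{contact}
T(qj+v)=(-1)^j\quad\text{if }v=R_\gamma(2nj/D)\text{ or }v=R_\gamma((2nj/D)^-).
\end{equation}

Since $T$ is even, $b_k=b_{N-k}$ is real. Lemma \ref{reduction}(ii) now gives \eqref{ineq} and \eqref{vector}. Also $\sum a_k=\sum b_k=T(0)=C$ by \eqref{lagrange}. This proves (i).

For (ii), note that $\pi v_j/q\in\pm\alpha+(2\pi/q)\Z$. We can thus choose a sign $\epsilon_j$ and an integer $d_j$ with $\pi v_j/q\equiv\epsilon_j\alpha+2\pi nd_j/q\pmod{2\pi}$. Define
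$$x_j:=\frac{2\pi\epsilon_j}{q}\Bigl(\frac{u_j}{N}-d_j\Bigr).$$
Applying \eqref{key} with the phase $\pi v_j/q$, and using $k\equiv n\pmod q$, we get
\begin{equation}\label{atoms}
e^{i\epsilon_j(kx_j-\alpha)}=(-1)^je_k(u_j)\qquad(k\in A).
\end{equation}
So \eqref{lagrange}, applied to $\Re e_k$, says that $\sum_jw_j\cos(kx_j-\alpha)=1$. This gives the required measure.

Now let $f(x)=\sum a'_k\cos(kx-\alpha)\leq1$ be any inequality with real coefficients. Integrating against $\mu_{A,\alpha}$ shows that $\sum a_k'\leq C$. Suppose that equality holds. All $w_j$ are positive, because $u_0=\gamma>0$. Hence $f(x_j)=1$, and therefore $f'(x_j)=0$, for every $j$. By \eqref{atoms}, the identities
$$\sum_ka'_k\Re e_k=T,\qquad\sum_kka'_k\Im e_k=0$$
hold at the $D+1$ nodes, and so they hold everywhere. They say that $a'_k+a'_{N-k}=2b_k$ and $ka'_k=(N-k)a'_{N-k}$. Thus $a'_k=a_k$.
\end{proof}

\begin{lemma}\label{slide}
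To each rounding rule $R$ one can associate an element $H\in\V$ and a positive $2$-periodic function $M$ on $\R$ with the following properties.
\begin{itemize}
\item[(i)] We have $(-1)^jH(qj+v)\leq M(v)$ for all $j\in\Z$ and $v\in\R$. Equality holds if $R((2nj/D)^-)\leq v\leq R(2nj/D)$.
\item[(ii)] If $R(-t)=-R(t)$ almost everywhere, then $H$ and $M$ are even.
\item[(iii)] For each $v$, the number $M(v)$ is continuous in $R$ with respect to convergence almost everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
For $t\in\R$ and $j\in\Z$, put $U_j(t):=qj+R(t+2nj/D)$. This is nondecreasing in $t$ and strictly increasing in $j$, and $U_{j+D}(t)=U_j(t)+N$. Define a nonzero element of $\V$ by
$$\omega_t(u):=\prod_{j=1}^D\sin\frac{\pi(U_j(t)-u)}{N}.$$
Its zeros are the points $U_j(t)$, $j\in\Z$, and they are simple. It is positive between $U_0(t)$ and $U_1(t)$. Hence
\begin{equation}\label{sign}
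(-1)^j\omega_t(u)\geq0\qquad\text{for }U_j(t)\leq u\leq U_{j+1}(t).
\end{equation}

Shifting the range of the product by one index changes its sign. Since $U_j(t+2)=U_j(t)+2$ and $U_j(t+2n/D)=U_{j+1}(t)-q$, it follows that
\begin{equation}\label{symmetry}
\omega_{t+2}(u+2)=\omega_t(u),\qquad\omega_{t+2n/D}(u-q)=-\omega_t(u).
\end{equation}
Using the first identity $q$ times and the second twice, we see that $\omega_t$ is periodic in $t$ with period $L:=2q+4n/D$.

Let $\bar\omega\in\V$ be the mean of $\omega_t$ over a period. By \eqref{symmetry}, $\bar\omega(u+2)=\bar\omega(u)$ and $\bar\omega(u-q)=-\bar\omega(u)$. Its frequencies are $\pi r/N$ with $|r|\leq D<N$. So the first relation makes $\bar\omega$ constant, and the second makes it zero.

Consequently $t\mapsto\omega_t$ has a unique $L$-periodic antiderivative $t\mapsto H_t\in\V$ with mean zero. By uniqueness, $H_t$ also satisfies both identities in \eqref{symmetry}. Define
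$$H:=H_0,\qquad M(v):=\max_tH_t(v).$$
Then $M$ is $2$-periodic, and
\begin{equation}\label{transport}
(-1)^jH_t(qj+v)=H_{t+2nj/D}(v)\leq M(v).
\end{equation}
Taking $t=0$ gives the inequality in (i).

Suppose that $M(v)\leq0$. Since $H_t(v)$ has mean zero, it then vanishes for all $t$. By \eqref{transport}, every $H_t$ vanishes at $v,v+q,\ldots,v+qD$. These points are distinct modulo $N$, so $H_t=0$ for all $t$. This contradicts $\omega_t\neq0$. Thus $M$ is positive.

For the equality in (i), we show that $H_{t_0}(v)=M(v)$ whenever $R(t_0^-)\leq v\leq R(t_0)$. For $t_0<t<t_0+L$ we have
$$U_{-2}(t)=R(t-L)\leq v\leq R(t)=U_0(t).$$
By \eqref{sign}, $\omega_t(v)\leq0$ when $U_{-1}(t)\leq v$, and $\omega_t(v)\geq0$ when $U_{-1}(t)\geq v$. As $U_{-1}$ is nondecreasing, the function $t\mapsto H_t(v)$ is first nonincreasing and then nondecreasing on $[t_0,t_0+L]$. Being $L$-periodic, it attains its maximum at $t_0$. Taking $t_0=2nj/D$ completes the proof of (i).

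Under the hypothesis of (ii), $U_j(-t)=-U_{-j}(t)$ for almost all $t$. For such $t$,
$$\omega_{-t}(-u)=(-1)^D\prod_{j=-D}^{-1}\sin\frac{\pi(U_j(t)-u)}{N}=-\omega_t(u),$$
because the range of the product has moved by $D+1$ indices. Hence $H_{-t}(-u)=H_t(u)$, which gives (ii).

Finally, if rounding rules converge almost everywhere, then the functions $t\mapsto\omega_t(v)$ converge in $L^1[0,L]$ by dominated convergence. So $H_t(v)$ converges uniformly in $t$, which gives (iii).
\end{proof}

\section{Product formulas and optimal equidistribution}

Suppose that the coefficients $a_k$ in Theorem \ref{main} are nonnegative. Integrating \eqref{ineq} gives
\begin{equation}\label{equi}
\min_{k\in A}\E_\mu\cos(kx-\alpha)\leq\frac1{C(A,\alpha)}
\end{equation}
for every Borel probability measure $\mu$ on $\R$, with equality for $\mu_{A,\alpha}$.

In fact more is true. Since $2\sum_k(N-k)b_k=NC$, inequality \eqref{vector} shows that any real random variables $X_0,\ldots,X_{N-1}$ satisfy
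\begin{equation}\label{equi2}
\min_{s-r\in A}\E\cos(X_s-X_r-\alpha)\leq\frac1{C(A,\alpha)}.
\end{equation}
The bound \eqref{equi} is the case $X_r=rx$.

In this section we prove nonnegativity in two families of cases. We first take the frequencies $1,\ldots,m$ and let the phase vary.

\begin{theorem}\label{consecutive}
Let $A=\{1,\ldots,m\}$ with $m\geq2$, and let $0<\alpha\leq\pi$ with $\alpha\neq\pi/2$. Put $N=m+1$, $J=\lfloor N/2\rfloor$, and
$$W(z):=(1+z)^{N-2J}\prod_{j=0}^{J-1}\Bigl(1-2z\cos\frac{2(\alpha+\pi j)}{N}+z^2\Bigr)=\sum_{k=0}^NW_kz^k.$$
\begin{itemize}
\item[(i)] The optimal inequality has $a_k=-(1-k/N)W_k/\cos\alpha$. The value $C(A,\alpha)$ is given by \eqref{intro}, and for fixed $\alpha$,
$$\Pi_m(\alpha)\sim\frac{\pi}{\Gamma(\alpha/\pi)^2}\Bigl(\frac m\pi\Bigr)^{2\alpha/\pi-1}\qquad(m\to\infty).$$
\item[(ii)] If $\alpha>\pi/2$, then all $a_k$ are nonnegative. Hence \eqref{equi} and \eqref{equi2} hold, and both are sharp.
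\end{itemize}
\end{theorem}

\begin{proof}
(i) Here $n=q=1$, $D=m-1$, and $\gamma=\alpha/\pi$. For $0\leq j<J$ we have $0\leq2j/D\leq1$, so \eqref{contact} gives $T(j+\gamma)=(-1)^j$. By \eqref{key}, this says that $\sum_kb_ke^{iky_j}=e^{i\alpha}$, where $y_j=2(\alpha+\pi j)/N$. We also have $1+e^{iNy_j}=2e^{i\alpha}\cos\alpha$. Therefore the polynomial
$$1+z^N-2\cos\alpha\sum_{k=1}^mb_kz^k,$$
which is real and palindromic, vanishes at $e^{\pm iy_j}$ for $0\leq j<J$. If $N$ is odd, it also vanishes at $-1$.

These $N$ zeros are distinct, unless $\alpha=\pi$ and $N$ is even. In that case $y_{J-1}=\pi$, and a zero at $-1$ of a palindromic polynomial of even degree is at least double. So in all cases the polynomial is $W$. This gives the formula for $a_k$, and it shows that $C=\sum b_k=(1-W(1)/2)/\cos\alpha$. At $\alpha=\pi/2$, the product defining $W$ equals $1+z^N$. Dividing $W(1)$ by its value $2$ at that phase, we obtain $W(1)/2=\Pi_m(\alpha)$.

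For the asymptotic formula, write $\sin y=ye^{\psi(y)}$, with $\psi$ smooth on $[0,\pi/2]$. Then
$$\Pi_m(\alpha)^{1/2}=\prod_{j<J}\frac{j+\gamma}{j+\frac12}\cdot\exp\sum_{j<J}\Bigl[\psi\Bigl(\frac{\pi(j+\gamma)}N\Bigr)-\psi\Bigl(\frac{\pi(j+\frac12)}N\Bigr)\Bigr].$$
The product is asymptotic to $\sqrt\pi\,(N/2)^{\gamma-1/2}/\Gamma(\gamma)$. By the mean value theorem, the sum is a Riemann sum, and it tends to $(\gamma-\frac12)(\psi(\pi/2)-\psi(0))=(\gamma-\frac12)\log(2/\pi)$.

(ii) As a power series, $W(z)=\exp(-\sum_{k\geq1}p_kz^k/k)$, where
$$p_k=(N-2J)(-1)^k+2\sum_{j<J}\cos ky_j.$$
Since $W$ is palindromic, it is enough to show that $p_k\leq0$ for $1\leq k\leq N/2$. Put $\theta=\pi k/N\in(0,\pi/2]$ and $\delta=2\gamma-1\in(0,1]$. Summing the cosines gives
$$p_k\sin\theta=\begin{cases}
((-1)^k-1)\sin\delta\theta&\text{if $N$ is even,}\\
(-1)^k\bigl(\sin\theta-\sin(1-\delta)\theta\bigr)-\sin\delta\theta&\text{if $N$ is odd.}
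\end{cases}$$
Both expressions are nonpositive, because $0\leq\sin\theta-\sin(1-\delta)\theta\leq\sin\delta\theta$.
\end{proof}

\begin{remark}\label{short}
For $0<\alpha<\pi/2$, nonnegativity can fail. When $m=3$ we have $W_2=2-2\sin\alpha$, and so $a_2<0$. In this range of phases we can still show that, for fixed $\alpha$ and $m\to\infty$,
$$\max_\mu\min_{1\leq k\leq m}\E_\mu\cos(kx-\alpha)-\cos\alpha\asymp m^{-\tau},\qquad\tau:=1-\frac{2\alpha}{\pi}.$$
The lower bound comes from $\mu_{A,\alpha}$ and Theorem \ref{consecutive}(i).

For the upper bound, write $(1-z)^\tau=1-\sum_{k\geq1}\rho_kz^k$. Then $0<\rho_k=O(k^{-1-\tau})$ and $\sum\rho_k=1$. On the unit disk $|\arg(1-z)^\tau|\leq\pi/2-\alpha$, which gives $\sum\rho_k\cos(kx-\alpha)\leq\cos\alpha$. Taking Fej\'er means preserves this inequality. The new coefficients $(1-k/N)\rho_k$, $k\leq m$, are positive, and their sum is $1-O(m^{-\tau})$.
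\end{remark}

Next we fix the phase $\pi/2$ and let the progression vary. If $4$ divides $q$, then $\gamma=0$ and \eqref{equi} is trivial.

\begin{theorem}\label{sine}
Let $\alpha=\pi/2$, and let $A$ be any progression as above with $4\nmid q$.
\begin{itemize}
\item[(i)] The optimal inequality $\sum_{k\in A}a_k\sin kx\leq1$ has nonnegative coefficients.
\item[(ii)] Every Borel probability measure $\mu$ on $\R$ satisfies
$$\min_{k\in A}\E_\mu\sin kx\leq\frac1{C(A,\pi/2)},$$
with equality for $\mu_{A,\pi/2}$. The stronger bound \eqref{equi2} also holds.
\end{itemize}
\end{theorem}

The proof gives a product formula for the coefficients. It uses the fact that rounded equally spaced points form an arithmetic progression modulo the period. Bachoc, P\^echer, and Thi\'ery \cite[Section 3]{BPT} used the same fact, with a similar recurrence, for the cosine problem.

\begin{proof}
We only need to prove (i). Put $c=1$ if $q$ is odd, and $c=2$ otherwise. Then $\gamma=c/2$ and $R_\gamma(t)=c\lfloor t/c\rfloor+c/2$. Write $N/c=gN'$ and $D=gD'$, with $N'$ and $D'$ coprime; note that $D'<N'$. Since $c$ divides $q$, \eqref{contact} says that $S(y):=T(cy)$ satisfies
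\begin{equation}\label{half}
S(y)=(-1)^j\quad\text{whenever }y\in\Z+\tfrac12\text{ and }|y-jN'/D'|\leq\tfrac12.
\end{equation}

The function $(-1)^{D'}S(y+N')$ also satisfies \eqref{half}. It agrees with $S$ at the $D+1$ points $u_j/c$, and so it equals $S$. Comparing coefficients shows that $b_{n+ql}=0$ unless $g$ divides $l$. Put $\beta_l=b_{n+qgl}$, and write $\zeta^y$ for $e^{2\pi iy/N'}$. Then
$$S(y)=\sum_{l=0}^{D'}\beta_l\zeta^{(l-D'/2)y}.$$

Choose integers $s,a$ with $sD'-aN'=1$. For $0\leq j<D'$, the half-integer $\lambda_j=\lfloor jN'/D'\rfloor+\frac12$ lies within $\frac12$ of both $jN'/D'$ and $(jN'+1)/D'$. So $\lambda_j-s$ lies within $\frac12$ of $(j-a)N'/D'$. By \eqref{half}, the function
$$(-1)^aS(y-s)-S(y)=\zeta^{-D'y/2}G(\zeta^y),\qquad G(z):=\sum_{l=0}^{D'}\beta_l(\zeta^{1/2-sl}-1)z^l,$$
vanishes at each $\lambda_j$.

If $r$ is the remainder of $jN'$ modulo $D'$, then $\lambda_j\equiv\frac12-sr\pmod{N'}$. As $j$ varies, $r$ runs through $0,\ldots,D'-1$. Hence $G$ is a constant multiple of $\prod_{r=0}^{D'-1}(1-\zeta^{sr-1/2}z)$. Since $\zeta^{sD'}=\zeta$, this implies
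$$(1-\zeta^{-1/2}z)G(\zeta^sz)=(1-\zeta^{1/2}z)G(z).$$
Write $[y]:=\sin(\pi y/N')$, so that $\zeta^y-1=2i\zeta^{y/2}[y]$. Comparing coefficients of $z^l$ gives
$$\beta_l=\frac{[s(l-1)-\frac12]\,[s(l-1)-1]}{[sl]\,[sl-\frac12]}\,\beta_{l-1}\qquad(1\leq l\leq D').$$
The denominator is nonzero, because $s$ is prime to $N'$ and $l<N'$.

For $y\in\frac12\Z$, no multiple of $N'$ lies strictly between $y-\frac12$ and $y$. So $[y]\,[y-\frac12]\geq0$. Thus every $\beta_l$ is a nonnegative multiple of $\beta_0$. Their sum is $C>0$, so they are all nonnegative.
\end{proof}

\section{Several phases at once}

We now allow complex coefficients, and we require $P(x)=\sum_{k\in A}c_ke^{ikx}$ to take its values in a closed convex set $\Omega\neq\C$ that has $0$ in its interior. The range of $P$ is invariant under multiplication by $e^{2\pi i/q}$. After intersecting $\Omega$ with its rotations, we may assume that $\Omega$ is invariant too. Its support function
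$$h(v):=\sup_{w\in\Omega}\Re(e^{-\pi iv/q}w)\in(0,\infty]$$
is then $2$-periodic. For a rounding rule $R$, define
$$C_\Omega(R):=\sum_{j=0}^Dw_jh(v_j),$$
using \eqref{nodes} and \eqref{lagrange}, with the convention $0\cdot\infty=0$.

\begin{theorem}\label{convex}
Let $A$ and $\Omega$ be as above.
\begin{itemize}
\item[(i)] The maximum of $\Re\sum_{k\in A}c_k$, over all $P$ with values in $\Omega$, is $\inf_RC_\Omega(R)$.
\item[(ii)] Suppose that $\Omega$ is cut out by the inequalities $\Re(e^{-\pi iv/q}w)\leq h(v)$ for $v\in\Lambda+2\Z$, where $\Lambda\subset[0,2)$ is finite and $h$ is finite on $\Lambda$. Then the infimum is attained by a rule with values in $\Lambda+2\Z$. Such rules give only finitely many values of $C_\Omega(R)$.
\end{itemize}
\end{theorem}

For $A=\{1,\ldots,m\}$, the infimum is simply over all sequences $0\leq v_0\leq\cdots\leq v_{m-1}<2$, with nodes $u_j=j+v_j$. For example, under an unequal two-sided bound $-h_2\leq\Im P\leq h_1$, the optimum is the least of $m+1$ explicit sums. Theorem \ref{main} corresponds to $\Lambda=\{\gamma,2-\gamma\}$ with equal bounds, where symmetry identifies the best rule.

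\begin{proof}
Let $P$ take values in $\Omega$, and let $R$ be any rounding rule. Lemma \ref{reduction}(i) gives $(-1)^jT_P(u_j)\leq h(v_j)$. So $\Re P(0)\leq C_\Omega(R)$ by \eqref{lagrange}.

For the converse, take any $\gamma_1<\cdots<\gamma_p$ in $[0,2)$ at which $h$ is finite. Let $\Delta$ be the simplex of vectors $\theta\in[0,2]^p$ with sum $2$. For $\theta\in\Delta$, cut $[0,2)$ into consecutive half-open intervals of lengths $\theta_1,\ldots,\theta_p$. Let $R^\theta$ be the rule equal to $\gamma_r$ on the $r$th interval. Let $H^\theta$ and $M^\theta$ be given by Lemma \ref{slide}. By part (iii) of that lemma, the vector
$$F(\theta):=\bigl(M^\theta(\gamma_r)/h(\gamma_r)\bigr)_{1\leq r\leq p}$$
depends continuously on $\theta$.

Map $\theta$ to the point of $\Delta$ nearest to $\theta+F(\theta)$. By Brouwer's theorem, this map has a fixed point $\theta$. At that point $F(\theta)\cdot(\theta'-\theta)\leq0$ for all $\theta'\in\Delta$. So $F_r(\theta)$ equals $\kappa:=\max_{r'}F_{r'}(\theta)>0$ whenever $\theta_r>0$.

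By Lemma \ref{slide}(i), the function $T=H^\theta/\kappa$ satisfies \eqref{grid} with $v=\gamma_r$ and bound $h(\gamma_r)$, for every $r$. Each $v_j$ of the rule $R^\theta$ is congruent modulo $2$ to some $\gamma_r$ with $\theta_r>0$. Hence $(-1)^jT(u_j)=h(v_j)$ at all the nodes, and $T(0)=C_\Omega(R^\theta)$. Lemma \ref{reduction}(ii) now produces a single polynomial $P$ with
$$\Re P(0)=C_\Omega(R^\theta),\qquad\Re(e^{-\pi iv/q}P)\leq h(v)\quad\text{for all }v\in\{\gamma_1,\ldots,\gamma_p\}+2\Z.$$
Taking $\{\gamma_1,\ldots,\gamma_p\}=\Lambda$ proves (ii). The finiteness assertion holds because each $v_j$ lies in the finite set $(\Lambda+2\Z)\cap[0,2n)$.

In general, $\Omega$ is the intersection of countably many of the half-planes $\Re(e^{-\pi iv/q}w)\leq h(v)$ with $h(v)$ finite. Apply the construction to longer and longer initial segments of this list. The resulting polynomials have bounded coefficients: a real function with mean zero that is at most $h(v)$ has mean absolute value at most $2h(v)$. A subsequence therefore converges to a polynomial $P$ with values in $\Omega$ and with $\Re P(0)\geq\inf_RC_\Omega(R)$. This proves (i).
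\end{proof}

\end{document}
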